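\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\csch}{csch}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\mnr}{\mathfrak{m}}

\title{Short Proofs of Tyler's Formula for $t$-Core Partitions\\
and of Stanton's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_t(N)$ count the partitions of $N$ with no hook of length $t$. Tyler
found an asymptotic formula for $c_t(N)$ that is uniform in $t$ and $N$, and
used an explicit version of it to prove Stanton's conjecture that
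$c_t(N)\le c_{t+1}(N)$ for $4\le t\ne N-1$. We give a short proof of the
formula, with the same range and error terms. It rests on a monotonicity
argument in the upper half plane and a sharp elementary inequality for Euler's
product.

The same two estimates prove Stanton's conjecture directly for all $t\ge199$,
which is the range not covered by Kim and Rouse. This argument uses no
asymptotic formula and leaves no cases to be checked by computer.
\end{abstract}

\section{Introduction and statement of results}

The \emph{hook} of a box in the Young diagram of a partition consists of that
box, the boxes after it in its row, and the boxes under it in its column. A
partition is a \emph{$t$-core} if none of its hooks has exactly $t$ boxes. For
instance, the hooks of $(3,1)$ have lengths $4,2,1,1$, so $(3,1)$ is a
$3$-core. Let $p(N)$ count the partitions of $N$, and let $c_t(N)$ count the
$t$-cores among them.

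For prime $t$, these cores label the $t$-blocks of defect zero of the symmetric
group $S_N$. Granville and Ono \cite{GO} showed that $c_t(N)\ge1$ for all
$t\ge4$ and $N\ge1$, and Stanton \cite{St} proposed the following refinement.

\begin{con}[Stanton]\label{con}
If $t\ge4$ and $N\ne t+1$, then $c_t(N)\le c_{t+1}(N)$.
\end{con}

Lulov and Pittel \cite{LP} and Anderson \cite{An} evaluated $c_t(N)$ for fixed
$t\ge6$ by the circle method, and Anderson deduced the conjecture for $N$ large
in terms of $t$. A theorem of Kim and Rouse \cite{KR} states that it holds for
$4\le t\le198$ and all $N\ne t+1$. The main difficulty is uniformity in $t$,
and this was overcome by Tyler \cite{Ty}.

\begin{thm}[Tyler]\label{thm:stanton}
Conjecture \ref{con} holds.
\end{thm}

\begin{rmk}\label{rmk}
We prove the conjecture outright for $t\ge199$, which with \cite{KR} gives
Theorem \ref{thm:stanton}. Since Tyler reports a possible error in \cite{KR},
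not affecting $t\le7$, we also treat $8\le t\le198$ when $N\ge2000t$. One may
therefore quote \cite{KR} only for $4\le t\le7$, as Tyler does. The finitely
many pairs then left lie in the range $t<1000$, $N<500\,000$ verified by
machine in \cite[\S6]{Ty}. We have not repeated that computation, and we claim
no computer-free proof for $t\le198$.
\end{rmk}

Tyler derives Theorem \ref{thm:stanton} from an asymptotic formula. Let $\eta$
be the Dedekind eta function, and put
\[
f_t(z)=\frac{\eta(tz)^t}{\eta(z)},\qquad
\mu_k(z)=-\frac{z^{k+1}}{2\pi i}\Big(\frac{d}{dz}\Big)^k\log\eta(z),\qquad
M=N+\frac{t^2-1}{24}.
\]
The following is the main theorem of \cite{Ty}, and our first aim is to prove
it simply. (We omit the value $N=0$, for which the equation in (i) has no
solution.)

\begin{thm}[Tyler]\label{thm:main}
Let $N\ge1$ and $t\ge6$.
\begin{enumerate}[(i)]
\item The equation $\mu_1(ity)-\mu_1(iy)=My^2$ has exactly one solution $y>0$,
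and
\[
\frac{t-1}{4\pi M}<y<\frac{1}{\frac3\pi+\sqrt{24N-1+\frac9{\pi^2}}}.
\]
\item With this $y$,
\[
c_t(N)=\frac{y^{3/2}e^{2\pi My}f_t(iy)}{\sqrt{\mu_2(iy)-\mu_2(ity)}}
\bigg(1+O\Big(\frac1{\min(t,\sqrt N)}\Big)\bigg).
\]
\item If in addition $ty\ge\frac12$, then
\[
c_{t+1}(N+t)-c_t(N+t)
=(2\pi ty-1)\,c_t(N)\big(1+O(y+tye^{-2\pi ty})\big).
\]
\end{enumerate}
\end{thm}

Our proof of Theorem \ref{thm:main} quotes only the generating function of
$c_t(N)$, the modularity of $\eta$, and, for bounded $N$ in part (iii), the
Granville--Ono theorem. From \cite{Ty} we keep the saddle point integral, the
use of the invariant $(\Im z)^{1/4}|\eta(z)|$ followed by a sum over rational
points, and the outline of parts (i) and (iii). There are three
simplifications.
\begin{enumerate}
\item Away from the saddle point, \cite[\S3]{Ty} separates cases according to
the nearby cusp, the distance to it, and the common factor of its denominator
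with $t$. We use one monotonicity argument instead. It works for every $t\ge6$,
so the circle method formula of \cite{LP} is no longer needed.
\item Near the saddle point, Lemma \ref{lma:sharp} and Cauchy's estimate
replace the numerical study of $\mu_2,\mu_3,\mu_4$ and of perturbed Gaussian
integrals in \cite[\S4]{Ty}.
\item Stanton's conjecture no longer requires explicit error terms in Theorem
\ref{thm:main}. A second moment suffices. For $t$ large compared with
$\sqrt N$, it is combined with an exact identity, \eqref{eq:identity}, which
also accounts for the exception $N=t+1$.
\end{enumerate}
Reading a saddle point integrand as a characteristic function is standard; see
\cite{BD} for the case of $p(N)$. So is estimating the Lambert series
\eqref{eq:L} term by term: upper bounds for its real part are obtained this way
in \cite[Lemma 4.6]{DM} and \cite[\S2]{PS}, whereas we need a sharp lower
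bound.

We outline the method in \S\ref{sec:sketch} and prove the estimates in
\S\ref{sec:away} and \S\ref{sec:near}. Theorem \ref{thm:main} is proved in
\S\ref{sec:asymp}, and Theorem \ref{thm:stanton} in \S\ref{sec:stanton}.

\section*{Notation}

All implied constants are absolute, $x_+=\max(x,0)$, and $\sigma(n)$ is the sum
of the divisors of $n$. For $\Re w>0$, let
\begin{equation}\label{eq:L}
L(w)=-\sum_{n\ge1}\log(1-e^{-nw})=\sum_{n\ge1}\frac{\sigma(n)}ne^{-nw}
=\sum_{m\ge1}\frac1{m(e^{mw}-1)}.
\end{equation}
The second series gives $|L^{(k)}(w)|\le|L^{(k)}(\Re w)|$. The third shows,
term by term, that $aL(a)$ and $-a^2L'(a)$ are decreasing and less than
$\pi^2/6$ for $a>0$. Put
\[
F_t(w)=L(w)-tL(tw),\qquad \Psi(w)=F_{t+1}(w)-F_t(w).
\]
The classical generating function \cite{GKS} is
$\sum_Nc_t(N)e^{-Nw}=e^{F_t(w)}$. The law $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$
becomes
\begin{align}
L(w)&=\frac{\pi^2}{6w}+\frac12\log\frac w{2\pi}-\frac w{24}
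+L\Big(\frac{4\pi^2}w\Big),\label{eq:Lmod}\\
F_t(w)&=\frac{t-1}2\log\frac{2\pi}w-\frac t2\log t+\frac{t^2-1}{24}w
+L\Big(\frac{4\pi^2}w\Big)-tL\Big(\frac{4\pi^2}{tw}\Big).\label{eq:Fmod}
\end{align}
Throughout, the variables are related by
\[
s=2\pi y,\qquad w=s(1+iu),\qquad T=\frac\pi{3y}=\frac{2\pi^2}{3s},\qquad
\alpha=\frac12\min(t,T),\qquad \xi=\frac u{\sqrt{1+u^2}}.
\]
Note that $4\pi^2/s=6T$ and $\pi/s<T/2$. We divide the range $|u|\le\pi/s$ into
\[
\Maj=\{|u|\le\sqrt3\}\qquad\text{and}\qquad\mnr=\{\sqrt3<|u|\le\pi/s\}.
\]

\section{Sketch of the proof}\label{sec:sketch}

Given $s>0$, let $X$ be the random variable that equals $n$ with probability
$c_t(n)e^{-ns-F_t(s)}$. The mean of $X$ is $N_t(s)=-F_t'(s)$, and the variance
of $sX$ is $V_t=s^2F_t''(s)>0$. The properties of $-a^2L'(a)$ noted above give
\begin{equation}\label{eq:mean}
N_t(s)<N_{t+1}(s)<-L'(s)<\frac{\pi^2}{6s^2}<\Big(\frac T{5.13}\Big)^2.
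\end{equation}
Define
\begin{equation}\label{eq:chi}
\chi_t(u)=\exp\big(F_t(w)-F_t(s)+isuN_t(s)\big)
=\mathbb E\,e^{-isu(X-N_t(s))}.
\end{equation}
By Fourier inversion,
\begin{equation}\label{eq:inv}
c_t(N)=\frac s{2\pi}e^{F_t(s)+Ns}
\int_{-\pi/s}^{\pi/s}\chi_t(u)\,e^{isu(N-N_t(s))}\,du.
\end{equation}

The equation in Theorem \ref{thm:main}(i) says that $N_t(s)=N$, so that the
integrand is $\chi_t$. We will see that $\mnr$ contributes an amount
exponentially small in $\alpha$, and that $\chi_t$ has a Gaussian majorant of
width $\alpha^{-1/2}$ on $\Maj$. Laplace's method then gives (ii), and
inserting the factor $e^{tw}(e^{\Psi(w)}-1)\approx tw-1$ gives (iii).

For Stanton's conjecture only a sign is needed. The variance alone bounds
$\Re\chi_t$ from below near $u=0$, and our majorant is close enough to the
truth that the rest of the integral cannot cancel this contribution.

\section{Bounds away from the saddle point}\label{sec:away}

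In this section and the next we assume $t\ge6$ and $T\ge5$.

\begin{prop}\label{prop:away}
\leavevmode
\begin{enumerate}[(i)]
\item On $\mnr$ we have $|\chi_t(u)|\le\sqrt2\,e^{-\alpha/3}$.
\item If $T\ge4t$, then
\[
\int_\mnr|\chi_t|\,du\le\big(C+6t(4t/T)^{(t-5)/4}\big)e^{-0.33t},
\]
where $C$ is an absolute constant. For $t\ge8$ one may take $C=8$.
\end{enumerate}
In particular, $\int_\mnr|\chi_t|\,du\ll e^{-\alpha/4}$ in all cases.
\end{prop}

The function $H(z)=-\log\big((\Im z)^{1/4}|\eta(z)|\big)$ is invariant under
$\mathrm{SL}_2(\mathbb Z)$. The largest imaginary part in the orbit of $z$ is
\[
\hgt(z)=\max_{(c,d)\in\mathbb Z^2\setminus\{0\}}\frac{\Im z}{|cz+d|^2}
\ge\frac{\sqrt3}2;
\]
see \cite[Chapters 2 and 3]{Ap}. Replacing $(c,d)$ by $(c,td)$ shows that
\begin{equation}\label{eq:height}
\hgt(tz)\ge\hgt(z)/t.
\end{equation}
This is useful because $H$ is almost a nondecreasing function of the height.
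Let $\Lambda(h)=\int_0^h(r-1)_+\,dr/r$.

\begin{lma}\label{lma:H}
There is a constant $H_0$ such that $|H(z)-H_0-\frac14\Lambda(h)|<0.006$
whenever $h=\frac\pi3\Im z\ge0.9$, and in particular whenever
$\Im z\ge\sqrt3/2$.
\end{lma}

\begin{proof}
By definition, $H(z)=H_0+\frac14(h-1-\log h)+\Re L(-2\pi iz)$ for a constant
$H_0$. The last term has modulus at most $L(5.4)<0.0046$. The middle term
equals $\frac14\Lambda(h)$ for $h\ge1$, and lies in $[0,0.0014]$ for
$0.9\le h\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:away}]
Let $u\in\mnr$ and $z=iw/2\pi=-uy+iy$, so that
\[
\log|\chi_t(u)|=\big(H(z)-H(iy)\big)-t\big(H(tz)-H(ity)\big).
\]
Put $\rho=y\hgt(z)$. As $y<\sqrt3/2$, the height is attained at a coprime pair
with $c\ge1$, and
\begin{equation}\label{eq:rho}
\rho=\frac1{c^2}\Big(1+\Big(u-\frac d{cy}\Big)^2\Big)^{-1}\le\frac14.
\end{equation}
For $c=1$ the last step uses $|u-d/y|\ge|u|>\sqrt3$. We claim that
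\begin{equation}\label{eq:away}
\log|\chi_t(u)|\le\frac\alpha{35}
-\frac14\int_\rho^1\big(\min(t,rT)-1\big)_+\frac{dr}r.
\end{equation}
Lemma \ref{lma:H}, applied at $i/y$ and at a highest point of the orbit of $z$,
gives
\[
H(z)-H(iy)\le0.012-\frac{\Lambda(T)-\Lambda(\rho T)}4
=0.012-\frac14\int_\rho^1(rT-1)_+\frac{dr}r.
\]
If $t\le T$, we apply it also at $i/(ty)$ and at a highest point of the orbit
of $tz$. Since $\Lambda$ is nondecreasing, \eqref{eq:height} gives
\[
-t\big(H(tz)-H(ity)\big)\le0.012t+t\,\frac{\Lambda(T/t)-\Lambda(\rho T/t)}4
=0.012t+\frac14\int_\rho^1(rT-t)_+\frac{dr}r.
\]
If $t>T$, the left side is at most $2tL(ts)\le2TL(2\pi^2/3)<0.003T$. In either
case, adding the two bounds proves \eqref{eq:away}.

The integral in \eqref{eq:away} is at least
$\int_{1/4}^1(2\alpha r-1)\,dr/r=\frac32\alpha-\log4$, which proves (i).

For (ii), put $k=(t-1)/2$. Keeping only $r\ge t/T$ in \eqref{eq:away} gives
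$|\chi_t|\le e^{t/70}\max(\rho,t/T)^{k/2}$. The constant $(t/T)^{k/2}$
integrates to at most $T(t/T)^{k/2}\le6t(4t/T)^{(t-5)/4}2^{-t/2}$. Summing over
the possible pairs $(c,d)$ in \eqref{eq:rho}, we find
\[
\int_\mnr\rho^{k/2}du\le J(k):=\int_{|u|>\sqrt3}\frac{du}{(1+u^2)^{k/2}}
+\sum_{c\ge2}\frac{\varphi(c)}{c^k}\int_{\mathbb R}\frac{du}{(1+u^2)^{k/2}},
\]
where $\varphi$ is Euler's function. This is finite for $k>2$, and $2^kJ(k)$
decreases term by term. Hence $J(k)\le C2^{-t/2}$ for $t\ge6$. At $k=7/2$, the
first integral is less than $0.16$, the sum is
$\zeta(\frac52)/\zeta(\frac72)-1<0.191$, and the last integral is less than
$1.75$. So $J(7/2)<1/2$, which allows $C=8$ for $t\ge8$. As
$\frac12\log2-\frac1{70}>0.33$, this proves (ii).

The last assertion follows from (ii) if $T\ge4t$, and otherwise from (i), since
then $T\le8\alpha$.
\end{proof}

\section{Lemmas near the saddle point}\label{sec:near}

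\subsection{A Gaussian majorant}

\begin{lma}\label{lma:sharp}
For all $a>0$ and all real $u$,
\[
L(a)-\Re L(a+iau)\le\tfrac12\,\xi^2a^2L''(a).
\]
\end{lma}

\begin{proof}
By the last series in \eqref{eq:L}, it suffices to prove this with
$\ell(a)=1/(e^a-1)$ in place of $L(a)$. Put $A=a/2$. We may assume
$\sin Au\ne0$, and then
\[
\ell(a)-\Re\ell(a+iau)=\frac{\coth A}2\cdot\frac{\sin^2Au}{\sinh^2A+\sin^2Au}
=\frac{2\ell''(a)}{\csch^2A+\csc^2Au}.
\]
Now use $\csc^2x=\sum_{n\in\mathbb Z}(x-n\pi)^{-2}$ and
$\sum_{n\ne0}(n\pi)^{-2}=\frac13$. At $x=iA$, the triangle inequality gives
$\csch^2A\ge A^{-2}-\frac13$. For real $x$ we have
$\csc^2x\ge x^{-2}+\frac13$, by convexity if $|x|<\pi$ and trivially otherwise.
So the last denominator is at least $A^{-2}+(Au)^{-2}=4/(a\xi)^2$.
\end{proof}

\begin{lma}\label{lma:major}
We have $\frac23\alpha\le V_t\le\frac12\min(t-1,T)$, and for $u\in\Maj$,
\[
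|\chi_t(u)|\le B(u):=1.001\,(1+u^2)^{1/4}e^{-7\alpha\xi^2/16}.
\]
\end{lma}

\begin{proof}
Differentiating \eqref{eq:Lmod} twice gives
\[
a^2L''(a)=\frac{\pi^2}{3a}-\frac12+\delta\Big(\frac{4\pi^2}a\Big),
\qquad\text{where}\quad\delta(U)=\sum_{n\ge1}\sigma(n)U(nU-2)e^{-nU}.
\]
Each term of $\delta$ is positive and decreasing for $U\ge4$, and
$\delta(6)<0.061<\frac1{16}$. Take $a=ts$ and put
\[
\kappa=\frac T2-\frac{a^3L''(a)}s=t\Big(\frac12-\delta\Big(\frac{6T}t\Big)\Big),
\qquad\text{so that}\quad V_t=\kappa-\frac12+\delta(6T).
\]
For real $t\le T$ the second expression gives $\kappa\ge7t/16$. For $t\ge T$
the first increases with $t$, because $a^3L''(a)$ decreases for $a\ge3$. Thus
$\kappa\ge\frac78\alpha$ always, and
$V_t\ge\frac78\alpha-\frac12\ge\frac23\alpha$. Also $V_t\le\kappa\le T/2$. If
$t-1\le T$, then $6T/t\ge5$, so $\delta(6T)\le\delta(6T/t)$ and
$V_t\le(t-1)/2$.

Finally, apply \eqref{eq:Lmod} to $L(w)$ and $L(s)$, and Lemma \ref{lma:sharp}
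to $L(tw)$. This gives
\[
\log|\chi_t(u)|\le-\frac\kappa2\xi^2+\frac14\log(1+u^2)
+L\Big(\frac{6T}{1+u^2}\Big),
\]
and on $\Maj$ the last term is at most $L(7.5)<\log1.001$.
\end{proof}

Replacing $t$ by $t+1$ does not decrease $\alpha$. Hence the bound $B$ and
Proposition \ref{prop:away}(i) hold for $\chi_{t+1}$ with the same
$\alpha=\frac12\min(t,T)$. Note also that $V_t,V_{t+1}\le\alpha$.

\subsection{Gaussian integrals}

\begin{lma}\label{lma:gauss}
We have
\[
\int_\Maj\chi_t\,du=\sqrt{\frac{2\pi}{V_t}}+O(\alpha^{-3/2}),\qquad
\int_\Maj u\chi_t\,du\ll\alpha^{-3/2},\qquad
\int_\Maj|\chi_t|\,du\ll\alpha^{-1/2}.
\]
\end{lma}

\begin{proof}
For complex $|u|\le\frac12$ we have $F_t(w)-F_t(s)\ll\alpha$. If $t\ge T$, this
follows from $\Re w\ge s/2$ and $L(a)<\pi^2/(6a)$. If $t\le T$, it follows from
\eqref{eq:Fmod}, since $ts\ll1$ and $\Re(4\pi^2/(tw))\ge4$. By Cauchy's
estimate, there is $b\ll\alpha$ such that
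$\log\chi_t(u)=-\frac12V_tu^2+bu^3+O(\alpha|u|^4)$ for $|u|\le\frac14$. So for
real $|u|\le\frac14\alpha^{-1/3}$,
\[
\chi_t(u)=e^{-V_tu^2/2}\big(1+bu^3+O(\alpha u^4+\alpha^2u^6)\big).
\]
Odd terms integrate to zero and $V_t\asymp\alpha$, so this range gives the
three estimates. On the rest of $\Maj$, Lemma \ref{lma:major} gives
$\chi_t\ll\alpha^{-3/2}$.
\end{proof}

\section{The asymptotic formula for $c_t(N)$}\label{sec:asymp}

Since $\log\eta(iy)=-s/24-L(s)$, we have $\mu_1(iy)=y^2(\frac1{24}+L'(s))$ and
$\mu_2(iy)=2\pi y^3L''(s)$. Thus the equation in (i) is $N_t(s)=N$, and the
main term in (ii) is
\[
\mathcal C=\frac s{2\pi}e^{F_t(s)+Ns}\sqrt{\frac{2\pi}{V_t}}.
\]

\subsection{Proof of part (i) of Theorem \ref{thm:main}}

The function $N_t(s)$ is strictly decreasing, because $V_t>0$, and it tends to
$0$ as $s\to\infty$. By \eqref{eq:Fmod},
\begin{equation}\label{eq:meanmod}
N_t(s)=\frac{t-1}{2s}-\frac{t^2-1}{24}
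+\frac{4\pi^2}{s^2}\big(L'(6T)-L'(6T/t)\big),
\end{equation}
and the last term is positive. So $N_t(s)\to\infty$ as $s\to0$, there is a
unique solution, and it satisfies $M>(t-1)/(4\pi y)$. By \eqref{eq:mean} and
\eqref{eq:Lmod},
\[
N<-L'(s)<\frac{\pi^2}{6s^2}-\frac1{2s}+\frac1{24},
\qquad\text{that is,}\qquad
\Big(\frac1y-\frac3\pi\Big)^2>24N-1+\frac9{\pi^2}.
\]
The right side exceeds $9/\pi^2$, so $1/y>3/\pi$ and the upper bound follows.

\subsection{Proof of part (ii) of Theorem \ref{thm:main}}

By \eqref{eq:mean}, $T>5\sqrt N$. Hence \S\ref{sec:away} and \S\ref{sec:near}
apply, and $\alpha\gg\min(t,\sqrt N)$. Inserting Proposition \ref{prop:away}
and Lemma \ref{lma:gauss} in \eqref{eq:inv} gives
$c_t(N)=\mathcal C(1+O(1/\alpha))$, as required.

\subsection{Proof of part (iii) of Theorem \ref{thm:main}}

Here $a=ts\ge\pi$, so $\alpha\asymp T\asymp1/s$. Put $\varepsilon=s+ae^{-a}$
and $S=e^{tw}(e^{\Psi(w)}-1)$. Then
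\[
c_{t+1}(N+t)-c_t(N+t)
=\frac s{2\pi}e^{F_t(s)+Ns}\int_{-\pi/s}^{\pi/s}\chi_tS\,du.
\]
By \eqref{eq:L},
\begin{equation}\label{eq:Psi}
\Psi(w)=\sum_{n\ge1}\frac{\sigma(n)}ne^{-ntw}\big(t-(t+1)e^{-nw}\big).
\end{equation}
The last factor has modulus at most $nt|w|+1$, so $\Psi(w)\ll t|w|e^{-a}$. On
$\Maj$ this is $O(ae^{-a})$, and separating the term $n=1$ gives
\[
S=t-(t+1)e^{-w}+O(a^2e^{-a})=a-1+iau+O(a\varepsilon).
\]
On $\mnr$ we use the inequality
\begin{equation}\label{eq:exp}
|e^\Delta-1|\le|\Delta|\max(1,|e^\Delta|)\qquad(\Delta\in\mathbb C).
\end{equation}
With Proposition \ref{prop:away}(i), it gives
$|\chi_tS|\ll t|w|\max(|\chi_t|,e^{\Psi(s)}|\chi_{t+1}|)\ll aTe^{-\alpha/3}$,
so $\mnr$ contributes $O(a\alpha^{-3/2})$ to the integral. By Lemma
\ref{lma:gauss},
\[
c_{t+1}(N+t)-c_t(N+t)=(a-1)\,\mathcal C\,(1+O(\varepsilon)).
\]
It remains to see that $\mathcal C=c_t(N)(1+O(s))$. If $s$ is below a suitable
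absolute constant, this follows from $c_t(N)=\mathcal C(1+O(1/\alpha))$.
Otherwise $s\asymp1$, so $N$ and $\mathcal C$ are bounded, while $c_t(N)\ge1$
by \cite{GO}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Stanton's conjecture}\label{sec:stanton}

If $N\le t$, then $c_{t+1}(N)=p(N)\ge c_t(N)$. By Remark \ref{rmk}, it
therefore suffices to prove the following.

\begin{thm}\label{thm:strict}
We have $c_t(N)<c_{t+1}(N)$ if $t\ge199$ and $N\ge t+2$, and also if
$8\le t\le198$ and $N\ge2000t$.
\end{thm}

For $0\le\lambda\le1$, let $\Phi=\chi_t^{1-\lambda}\chi_{t+1}^\lambda$, with
the powers defined by the exponent in \eqref{eq:chi}. Put
$u_0=\pi/(2\sqrt\alpha)$.

\begin{lma}\label{lma:pos}
Suppose $t\ge6$ and $T\ge5$.
\begin{enumerate}[(i)]
\item For $|u|<u_0$ we have $\Re\Phi(u)\ge\cos(\sqrt\alpha\,u)$.
\item If $\alpha\ge36$, and $E$ is continuous with
$|E(u)|\le\frac13\sqrt\alpha\,|u|B(u)$ on $\Maj$, then
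\[
\Re\int_\Maj(\Phi+E)\,du>\frac1{5\sqrt\alpha}.
\]
\end{enumerate}
\end{lma}

For a single characteristic function, (i) is a known inequality, a form of the
Mandelstam--Tamm bound \cite{MT}.

\begin{proof}
(i) The function $v\mapsto\cos\sqrt{\min(v,\pi^2)}$ is convex, nonincreasing,
and at most $\cos\sqrt v$. As $V_t,V_{t+1}\le\alpha$, Jensen's inequality and
\eqref{eq:chi} prove the claim for $\chi_t$ and $\chi_{t+1}$. By continuity,
their arguments stay in $(-\frac\pi2,\frac\pi2)$, where $\log\cos$ is concave.
Hence $\Re\Phi\ge(\Re\chi_t)^{1-\lambda}(\Re\chi_{t+1})^\lambda$.

(ii) On $\Maj$ we have $\xi^2\le\frac34$, so
$1+u^2=(1-\xi^2)^{-1}\le e^{1.85\xi^2}$ by convexity. As $\alpha\ge36$, it
follows that $(1+u^2)^2B\le1.001e^{-0.32\alpha\xi^2}$. Moreover
$du\le(1+u^2)^2d\xi$ and $u\,du=(1+u^2)^2\xi\,d\xi$, and $u\ge u_0$ implies
$\xi\ge1.5/\sqrt\alpha$. Therefore
\[
\sqrt\alpha\int_{u_0}^{\sqrt3}B\,du
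\le\frac{1.001}{0.8}\int_{1.2}^\infty e^{-x^2/2}dx<0.37,\qquad
\frac\alpha3\int_0^{\sqrt3}uB\,du\le\frac{1.001}{1.92}<0.53.
\]
Since $|\Phi|\le B$ and $\sqrt\alpha\int_0^{u_0}\cos(\sqrt\alpha\,u)\,du=1$,
the real part in question exceeds $2(1-0.37-0.53)/\sqrt\alpha$.
\end{proof}

For $t\ge199$, define $s_0$ by $N_t(s_0)=N$, and let $T_0=2\pi^2/(3s_0)$.

\subsection{The case $t\ge199$ and $T_0<4(t+1)$}

Write $e^{F_t(w)+\lambda\Psi(w)}=\sum_jg_\lambda(j)e^{-jw}$, with
$g_\lambda(j)=0$ for $j<0$. Comparing coefficients in
$e^{F_{t+1}}-e^{F_t}=\int_0^1\Psi e^{F_t+\lambda\Psi}d\lambda$ by means of
\eqref{eq:Psi}, we obtain
\begin{equation}\label{eq:identity}
c_{t+1}(N)-c_t(N)=\int_0^1\sum_{n\ge1}\frac{\sigma(n)}n
\Big(t\,g_\lambda(N-nt)-(t+1)\,g_\lambda(N-nt-n)\Big)d\lambda.
\end{equation}
We will show that
\begin{equation}\label{eq:growth}
t\,g_\lambda(j)>(t+1)\,g_\lambda(j-1)\qquad\text{for }2\le j\le N-t.
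\end{equation}
This suffices. Indeed, $g_\lambda(0)=g_\lambda(1)=1$, so $g_\lambda$ is then
positive and nondecreasing on $[0,N-t]$. Every term of \eqref{eq:identity} with
$N-nt\ge2$ is thus positive, and this includes $n=1$ because $N\ge t+2$. In the
other terms $N-nt-n<0$, so they are nonnegative.

If $j<t$, then $g_\lambda$ agrees with $p$ on $[0,j]$. The difference
$d(j)=p(j)-p(j-1)$ counts partitions with no part equal to $1$. Enlarging the
largest part shows that $d(0),\dots,d(j-1)\le d(j)$ for $j\ge2$. So
$p(j-1)\le jd(j)<td(j)$, which is \eqref{eq:growth}.

If $t\le j\le N-t$, choose $s$ with $(1-\lambda)N_t(s)+\lambda N_{t+1}(s)=j$.
By \eqref{eq:mean}, $T>5.13\sqrt{199}>72$, so $\alpha>36$. Also
$N_t(s)\le j<N$, so $T<T_0<4(t+1)$ and $ts>1.63$. By Fourier inversion,
$tg_\lambda(j)-(t+1)g_\lambda(j-1)$ is a positive multiple of
\[
\int_{-\pi/s}^{\pi/s}\Phi R\,du,\qquad\text{where}\quad
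R=\frac{t-(t+1)e^{-w}}{t-(t+1)e^{-s}}.
\]
Here the denominator is at least $e^{-s}(ts-1)>0$, so $|R-1|\le K|u|$ with
$K=(t+1)s/(ts-1)$. There are two possibilities.
\begin{itemize}
\item If $T\le t$, then $ts\ge2\pi^2/3$, so $K<1.2$; here $T=2\alpha$.
\item If $T>t$, then $K<3$; here $\alpha>99$ and $T<9\alpha$.
\end{itemize}
In both, $K<\frac13\sqrt\alpha$, so by Lemma \ref{lma:pos}(ii) the integral
over $\Maj$ has real part greater than $1/(5\sqrt\alpha)$. In both,
Proposition \ref{prop:away}(i) bounds the integral over $\mnr$ by
\[
\sqrt2\,e^{-\alpha/3}\Big(T+\frac{KT^2}4\Big)<\frac1{10\sqrt\alpha},
\]
the worst case being $\alpha=36$, $T=72$, $K=1.2$. This proves
\eqref{eq:growth}.

\subsection{The case $t\ge199$ and $T_0\ge4(t+1)$}

Take $s=s_0$, so that $\alpha=t/2>99$. Differentiating \eqref{eq:Fmod} with
respect to $t$ gives
\begin{equation}\label{eq:Psimod}
\Psi(w)=\int_t^{t+1}\Big(\frac12\log\frac{2\pi}{e\tau w}+\frac{\tau w}{12}
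-L(U)+UL'(U)\Big)d\tau,\qquad U=\frac{4\pi^2}{\tau w}.
\end{equation}
In this integral $\tau s\le\pi^2/6$. At $w=s$, the sum of the first two terms
decreases with $\tau s$, and the other two total less than $10^{-8}$ in
modulus, since $U\ge24$. Hence
\[
\Psi(s)>\frac12\log\frac{12}{e\pi}+\frac{\pi^2}{72}-10^{-8}>0.3,
\qquad\text{so}\qquad\beta:=1-e^{-\Psi(s)}>\frac14.
\]
On $\Maj$ we have $\Re U\ge6$ and $|U|=|1+iu|\Re U$, so
\[
\Big|\frac{d\Psi(w)}{du}\Big|
\le\frac12+\frac{\pi^2}{72}+\max_\tau\frac{|U^2L''(U)|}{|1+iu|}
\le\frac12+\frac{\pi^2}{72}+72L''(6)<0.82.
\]
Put $\Delta=\Psi(w)-\Psi(s)$, and note that $|\chi_te^\Delta|=|\chi_{t+1}|$. By
Fourier inversion, $c_{t+1}(N)-c_t(N)$ is a positive multiple of
\[
\frac1\beta\int_{-\pi/s}^{\pi/s}\chi_t\big(e^\Delta-e^{-\Psi(s)}\big)du
=\int_{-\pi/s}^{\pi/s}(\chi_t+E)\,du,\qquad\text{where}\quad
E=\frac{\chi_t(e^\Delta-1)}\beta.
\]
On $\Maj$, \eqref{eq:exp} gives $|E|\le3.28|u|B\le\frac13\sqrt\alpha\,|u|B$. So
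$\Maj$ contributes more than $1/(5\sqrt\alpha)$ to the real part, by Lemma
\ref{lma:pos}(ii). By Proposition \ref{prop:away}(ii), $\mnr$ contributes at
most
\[
4\int_\mnr\big(|\chi_t|+|\chi_{t+1}|\big)du\le8(6t+14)e^{-0.33t}
<\frac1{5\sqrt\alpha}
\]
in modulus. This completes the proof for $t\ge199$.

\subsection{The case $8\le t\le198$ and $N\ge2000t$}

This case is needed only for the alternative in Remark \ref{rmk}. Choose $s$
with $N_{t+1}(s)=N$. Formula \eqref{eq:meanmod} gives $N_{t+1}(1/4000)<2000t$,
its last term being less than $1$. So $s<1/4000$, $T>26\,000$, and
$\alpha=t/2\ge4$. By \eqref{eq:Psimod}, $e^{\Psi(s)}>96/\sqrt{t+1}$. In view of
\eqref{eq:inv}, it suffices to prove
\begin{equation}\label{eq:small}
\frac{96}{\sqrt{t+1}}\int_{-\pi/s}^{\pi/s}\Re\chi_{t+1}\,du
>\int_{-\pi/s}^{\pi/s}|\chi_t|\,du.
\end{equation}
For $\tau\in\{t,t+1\}$, \eqref{eq:Fmod} gives
$|\chi_\tau|\le1.001(1+u^2)^{-(\tau-1)/4}$ on $\Maj$. With $x=\sqrt\alpha\,u$
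we have $(1+u^2)^{-t/4}\le(1+x^2/4)^{-2}$, since $\alpha\ge4$. Using Lemma
\ref{lma:pos}(i), we get
\begin{align*}
\sqrt\alpha\int_\Maj\Re\chi_{t+1}\,du
&\ge2-2.002\int_{\pi/2}^\infty\frac{dx}{(1+x^2/4)^2}>1.15,\\
\sqrt\alpha\int_\Maj|\chi_t|\,du
&\le1.001\sqrt2\int_{\mathbb R}\frac{dx}{(1+x^2/4)^2}<4.5.
\end{align*}
Since $6\tau(4\tau/T)^{(\tau-5)/4}<0.4$, Proposition \ref{prop:away}(ii) gives
$\sqrt\alpha\int_\mnr|\chi_\tau|\,du\le8.4\sqrt{t/2}\,e^{-0.33\tau}$. This is
less than $1.21$ for $\tau=t$ and less than $0.87$ for $\tau=t+1$. For $t\ge16$
it is less than $0.13$ in both cases. So \eqref{eq:small} follows from
$24(1.15-0.87)>4.5+1.21$ when $t\le15$, and from $6(1.15-0.13)>4.5+0.13$ when
$16\le t\le198$. This proves Theorem \ref{thm:strict}. \qed

\begin{thebibliography}{99}
\bibitem{An} J. Anderson, An asymptotic formula for the $t$-core partition
function and a conjecture of Stanton, \emph{J. Number Theory} 128 (2008),
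2591--2615.
\bibitem{Ap} T. M. Apostol, \emph{Modular Functions and Dirichlet Series in
Number Theory}, 2nd ed., Springer, 1990.
\bibitem{BD} L. B\'aez-Duarte, Hardy--Ramanujan's asymptotic formula for
partitions and the central limit theorem, \emph{Adv. Math.} 125 (1997),
114--120.
\bibitem{DM} J. Dousse and M. H. Mertens, Asymptotic formulae for partition
ranks, arXiv:1406.6848.
\bibitem{GKS} F. Garvan, D. Kim, and D. Stanton, Cranks and $t$-cores,
\emph{Invent. Math.} 101 (1990), 1--17.
\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple
groups, \emph{Trans. Amer. Math. Soc.} 348 (1996), 331--347.
\bibitem{KR} B. Kim and J. Rouse, Explicit bounds for the number of $p$-core
partitions, \emph{Trans. Amer. Math. Soc.} 366 (2014), 875--902.
\bibitem{LP} N. Lulov and B. Pittel, On the random Young diagrams and their
cores, \emph{J. Combin. Theory Ser. A} 86 (1999), 245--280.
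\bibitem{MT} L. Mandelstam and I. Tamm, The uncertainty relation between energy
and time in non-relativistic quantum mechanics, \emph{J. Phys. (USSR)} 9
(1945), 249--254.
\bibitem{PS} S. Peluse and K. Soundararajan, Zeros in the character table of
the symmetric group, arXiv:2603.28510.
\bibitem{St} D. Stanton, Open positivity conjectures for integer partitions,
\emph{Trends Math.} 2 (1999), 19--25.
\bibitem{Ty} M. Tyler, Asymptotics for $t$-core partitions and Stanton's
conjecture, arXiv:2406.02982.
\end{thebibliography}

\end{document}
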